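\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fc}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\vp}{\mathsf v}
\newcommand{\kk}{\mathsf k}
\newcommand{\mm}{\mathsf m}
\newcommand{\ww}{\mathsf w}
\newcommand{\Gu}{G_0^{\mathsf u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bdot}{\mathbin{\boldsymbol{\cdot}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{Supp}
\numberwithin{equation}{section}

\begin{document}

\title[Finite Elasticities Beyond Finite Generation]{Finite Elasticities Beyond Finitely Generated Class Groups}
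\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Transfer Krull Monoid over a subset $G_0$ of an abelian group $G$. For finitely generated $G$, Grynkiewicz proved that the elasticity $\rho(H)$ is finite as soon as one refined elasticity $\rho_s(H)$ is finite, where $s$ depends only on $G$. We prove this, with an explicit $s$, whenever some multiple $mG$ is a minimax group. This covers $\Z[1/n]^d$, the Pr\"ufer groups, all groups of finite exponent, and their finite direct sums. It is the largest class of groups closed under finite direct sums for which the theorem holds: for every other $G$, some subset of $G\oplus G$ has all $\rho_k$ finite and $\rho$ infinite. In particular, the theorem fails over $\Q^2$, and over $\Z^2$ no bound for $\rho$ in terms of $\rho_s$ exists. We also characterize finite elasticity over every group of finite torsion-free rank by means of a generalized cross number, and we show that the characterization by Lambert subsets holds exactly for those $G$ having a finitely generated multiple.
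\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of when the factorization lengths of an element of a Krull Monoid stay within a bounded ratio of one another. For finitely generated class groups, it was answered by Grynkiewicz \cite{Gr}. Our aim is to remove the hypothesis of finite generation and to find out how far each part of his characterization extends.

\subsection*{Krull Monoids and Factorization:}
For an atomic monoid $H$, the refined elasticity $\rho_k(H)$ is the supremum of all $\ell$ such that some product of $k$ atoms is also a product of $\ell$ atoms, and the elasticity is $\rho(H)=\sup_k\rho_k(H)/k$. If $H$ is a Krull Monoid with class group $G$, and $G_0\subseteq G$ is the set of classes containing prime divisors, then $H$ has the same sets of lengths as the monoid $\B(G_0)$ of zero-sum sequences over $G_0$ \cite[Section 3.4]{GHK}. The same holds for any Transfer Krull Monoid over $G_0$, meaning a monoid with a weak transfer homomorphism onto $\B(G_0)$ \cite[Section 2.4]{Gr}. All our arguments therefore take place in $\B(G_0)$.

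\subsection*{Zero-Sum Sequences and Earlier Characterizations:}
Over a torsion group, the elasticity is controlled by the cross numbers of the atoms, as in the work of Anderson and Anderson \cite{AA} and of Chapman and Smith \cite{CS}. The case $G=\Z$ was taken up by Anderson, Chapman and Smith \cite{ACS}. Geroldinger, Grynkiewicz, Schaeffer and Schmid \cite[Theorem 4.2]{GGSS} showed that there $\rho_2(H)<\infty$ already implies $\rho(H)<\infty$.

Following \cite{Gr}, call $L\subseteq G_0$ a Lambert subset if the number of terms from $L$ in an atom is bounded. For $G\cong\Z^d\oplus G_T$ with $G_T$ finite, the main theorem of \cite[Section 8.3]{Gr} says that each of the following is equivalent to $\rho(H)<\infty$.
\begin{itemize}
\item[(a)] $\rho_k(H)<\infty$ for all $k$.
\item[(b)] $\rho_{(d+1)\exp(G_T)}(H)<\infty$.
\item[(c)] Some Lambert subset meets the support of every atom.
\item[(d)] A certain geometrically defined subset $G_0^\diamond\subseteq G_0$ supports no atom.
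\end{itemize}
When these hold, $G_0^\diamond$ is the set of elements that occur in atoms with unbounded multiplicity. The proof rests on an extensive theory of subsets of lattices in $\R^d$.

\subsection*{Main Results:}
An abelian group is \textbf{minimax} if it has a finitely generated subgroup whose quotient is a direct sum of finitely many Pr\"ufer groups $\Z(p^\infty)$. We say it has \textbf{type} $(d,r)$ if its torsion-free rank is $d$ and there are $r$ Pr\"ufer summands. Thus $r=0$ describes the finitely generated groups, while $\Z[1/p]^d$ has type $(d,d)$. Suppose that $mG$ is minimax of type $(d,r)$ for some $m\geq 1$. Main Theorem \ref{thm-main} shows that
$$\rho(H)<\infty\quad\mbox{if and only if}\quad\rho_s(H)<\infty,$$
where
\begin{equation}\label{def-s}
s=d+m\ \mbox{ if $r=0$},\qquad s=\max\{d+m,\;3(d+r)+2\}\ \mbox{ if $r\geq 1$}.
\end{equation}
For finitely generated $G$, we may take $m=1$ whatever the torsion subgroup. Our proof is independent of \cite{Gr}, and its first half is a short proof of the criteria (a)--(c). We do not reprove (d).

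Main Theorem \ref{thm-range} gives the converse. If no multiple of $G$ is minimax, then even (a) fails to imply finite elasticity for some subset of $G\oplus G$. The essential example is a subset of $(\Q/\Z)^2$ with $\rho_k\leq 5k^3$ for all $k$ and $\rho=\infty$. It lifts to $\Q^2$, and it shows that finiteness of $\rho_s$ gives no bound for $\rho$, even for finite subsets of $\Z^2$.

A criterion of another kind survives over $\Q^2$. Give each $g\in G_0$ the weight $1/\mm(g)$, where $\mm(g)$ is the supremum of its multiplicities in atoms. Theorem \ref{thm-cross} shows, for every $G$ of finite torsion-free rank, that $\rho(H)<\infty$ exactly when the total weights of the atoms are bounded away from $0$ and $\infty$. Over a torsion group, this weight is the cross number. Main Theorem \ref{thm-range} also determines exactly the groups over which this criterion is valid, and those over which (c) is valid.

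The paper is arranged as follows.
\begin{itemize}
\item[Section \ref{sec-prelim}:] We fix notation and list the standard facts that are used.
\item[Section \ref{sec-cross}:] The generalized cross number is introduced, and Theorem \ref{thm-cross} is proved.
\item[Section \ref{sec-minimax}:] We bound the weights of atoms using a single $\rho_s$. The upper bound (Proposition \ref{prop-upper}) comes from Dickson's Lemma. For the lower bound (Proposition \ref{prop-lower}), an atom of small weight is converted into a zero-sum sequence of small weight and bounded support. Main Theorem \ref{thm-main} follows.
\item[Section \ref{sec-range}:] We construct the counterexamples and prove Main Theorem \ref{thm-range}. A closing summary records what remains open.
\end{itemize}

\section{Preliminaries and General Notation}\label{sec-prelim}

\subsection{Sequences and Elasticities}
Our notation follows \cite{Gr}. Intervals $[a,b]$ consist of integers, and $C_n$ is a cyclic group of order $n$. For a subset $G_0$ of an abelian group $G$, the free abelian monoid $\Fc(G_0)$ consists of the \textbf{sequences} $S=\prod^\bullet_{g\in G_0}g^{[\vp_g(S)]}$, with support $\supp(S)$ and sum $\sigma(S)$. The zero-sum sequences form $\B(G_0)$, whose set of atoms is $\A(G_0)$ and whose elasticities are $\rho_k(G_0)$ and $\rho(G_0)$. Subsequences of $S$ are \textbf{disjoint} if their product divides $S$. Elements of $G_0$ lying in no atom play no role and are tacitly discarded, and we assume $\A(G_0)\neq\emptyset$.

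Since $\rho_k(G_0)$ is nondecreasing in $k$, a product of at most $k$ atoms has at most $\rho_k(G_0)$ disjoint nontrivial zero-sum subsequences. We also use the semi-length function bound of \cite{AA}: if $w:\B(G_0)\rightarrow\R$ is a homomorphism, then
\begin{equation}\label{semilength}
0<a\leq w(U)\leq b\ \mbox{ for all $U\in\A(G_0)$}\quad\mbox{implies}\quad\rho(G_0)\leq b/a.
\end{equation}
In particular, condition (c) implies finite elasticity over any group.

\subsection{Convex Geometry and Partial Orders}
Carath\'eodory's Theorem states that, in a rational vector space of dimension $d$, a point in the cone spanned by a set lies in the cone spanned by a linearly independent subset, and a point in its convex hull lies in the convex hull of at most $d+1$ of its elements. Inequalities between vectors are meant coordinatewise, with a scalar standing for a constant vector. Dickson's Lemma \cite[Theorem 1.5.3]{GHK} states that a subset of $\Z^h$ which is bounded below has finitely many minimal elements, and that each of its elements lies above one of them.

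\subsection{Abelian Groups}
We refer to \cite{Fu} for the following. A quotient of a direct sum of $r$ Pr\"ufer groups is a direct sum of at most $r$ Pr\"ufer groups, and a subgroup is the direct sum of a finite group and at most $r$ Pr\"ufer groups. Hence a subgroup of a minimax group is minimax, with neither $d$ nor $r$ increased. A $p$-group of finite $p$-rank is a finite direct sum of cyclic and Pr\"ufer groups.

\section{Generalized Cross Numbers}\label{sec-cross}

\begin{definition}
For $g\in G_0$, let $\mm(g)=\sup\{\vp_g(U):\;U\in\A(G_0)\}$, and let $\Gu=\{g\in G_0:\;\mm(g)=\infty\}$. With the convention $1/\infty=0$, the \textbf{generalized cross number} of $S\in\Fc(G_0)$ is
$$\kk(S)=\sum_{g\in G_0}\frac{\vp_g(S)}{\mm(g)}.$$
We let $\kk^-(G_0)$ and $\kk^+(G_0)$ be the infimum and supremum of $\kk$ on $\A(G_0)$.
\end{definition}

If $g$ has finite order, then $\mm(g)=\ord(g)$. The next lemma is a quantitative form of the argument for (b) $\Rightarrow$ (d) in \cite[Section 8.1]{Gr}.

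\begin{lemma}\label{lem-sparse}
If $\rho_t(G_0)<\infty$, and $B\in\B(G_0)$ is nontrivial with $|\supp(B)|\leq t$, then $\kk(B)>1/(\rho_t(G_0)+1)$.
\end{lemma}

\begin{proof}
Let $N=\rho_t(G_0)+1$. If $\kk(B)\leq 1/N$, then each $g\in\supp(B)$ has an atom $U_g$ with $\vp_g(U_g)\geq N\vp_g(B)$. Thus $B^{[N]}$ divides a product of at most $t$ atoms, which is impossible.
\end{proof}

We also need the following form of the decomposition into elementary atoms from \cite{BGGS}.

\begin{lemma}\label{lem-circuits}
If $G$ has torsion-free rank $d$, then every $B\in\B(G_0)$ has a positive power which is a product of atoms $V$ with $|\supp(V)|\leq d+1$. If also $\rho_{d+1}(G_0)<\infty$, then $\A(\Gu)=\emptyset$.
\end{lemma}

\begin{proof}
The nonnegative rational relations among the elements of $\supp(B)$ in $G\otimes\Q$ form a cone cut out of the nonnegative orthant by $d$ equations. It is spanned by its extremal rays, each having at most $d+1$ nonzero coordinates. Write $(\vp_g(B))_g$ as a sum of points on these rays. After multiplication by a suitable positive integer, each summand is a zero-sum sequence over $G_0$, which we factor into atoms. The second statement now follows from Lemma \ref{lem-sparse}, as $\kk$ vanishes on $\Fc(\Gu)$.
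\end{proof}

\begin{theorem}\label{thm-cross}
Let $H$ be a Transfer Krull Monoid over a subset $G_0$ of an abelian group of finite torsion-free rank $d$. Then $\rho(H)<\infty$ if and only if $\kk^-(G_0)>0$ and $\kk^+(G_0)<\infty$, in which case
$$\rho(H)\leq\frac{\kk^+(G_0)}{\kk^-(G_0)}\leq(d+1)(d+2)\rho(H)^3.$$
\end{theorem}

\begin{proof}
Sufficiency and the first inequality follow from \eqref{semilength}. Suppose $\rho=\rho(G_0)$ is finite, and let $U$ be an atom. Write $U^{[n]}=V_1\bdot\ldots\bdot V_\ell$ as in Lemma \ref{lem-circuits}, so that $1/\rho\leq\ell/n\leq\rho$. By definition, $\kk(V_j)\leq|\supp(V_j)|\leq d+1$, while Lemma \ref{lem-sparse} gives $\kk(V_j)\geq 1/((d+2)\rho)$. Hence $1/((d+2)\rho^2)\leq\kk(U)\leq(d+1)\rho$.
\end{proof}

\section{Minimax Class Groups}\label{sec-minimax}

\subsection{Blocks and Weights}
Throughout this section, $mG$ is minimax of type $(d,r)$. Passing to a subgroup does not increase $d$ or $r$, so we may assume $G=\la G_0\ra$. Choose a zero-sum sequence whose support $X\subseteq G_0$ spans $G\otimes\Q$, and set
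$$F=\la X\ra,\quad T=G/F\quad\mbox{and}\quad Z=X\cap\Gu.$$
Every element of $F$ is then the sum of a sequence over $X$. The group $T$ is torsion. Being a torsion quotient of $mG$, the group $mT$ has a finite subgroup whose quotient is a direct sum of at most $r$ Pr\"ufer groups. This has two consequences.
\begin{itemize}
\item[(T1)] $mT$ has only finitely many elements of prime order.
\item[(T2)] For some $e_0\geq 1$, $e_0T$ is a direct sum of at most $r$ Pr\"ufer groups.
\end{itemize}
For $g\in G_0$, let $n_g$ be the order of $g+F$ in $T$, and let $\hat g=n_gg\in F$. For $S\in\Fc(G_0)$, put
$$\kappa(S)=\sum_{g\in G_0}\frac{\vp_g(S)}{n_g}\quad\mbox{and}\quad\ww(S)=\sum_{g\in G_0\setminus\Gu}\frac{\vp_g(S)}{n_g}.$$
We will apply \eqref{semilength} to the weight $\ww$. A \textbf{block} is a nontrivial sequence over $G_0$ whose sum lies in $F$.

The cone spanned by $-Z$ in $G\otimes\Q$ is rational polyhedral. We can therefore fix a homomorphism $\varphi=(\varphi_1,\ldots,\varphi_h):G\rightarrow\Q^h$, with $\varphi(F)\subseteq\Z^h$, such that $\varphi(g)\geq 0$ exactly when the image of $g$ lies in this cone. We write $\varphi(S)$ for $\varphi(\sigma(S))$.

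\begin{lemma}\label{lem-basic}
There are positive integers $C_0$, $C_1$ and $e_1$ with the following properties.
\begin{itemize}
\item[1.] Every $S\in\Fc(G_0)$ has $\kk(S)\leq\ww(S)$ and $\varphi(S)\geq-C_0\kappa(S)$.
\item[2.] The set $\{f\in F:\;\varphi(f)\geq 0\}$ has a finite partition such that, for each part $P$, there is some $Z_P\subseteq Z$ with $|Z_P|\leq d$ for which $-(f_1+\ldots+f_{e_1})$ is the sum of a sequence over $Z_P$ whenever $f_1,\ldots,f_{e_1}\in P$.
\item[3.] Every $S\in\Fc(G_0)$ has a factorization $S^{[m]}=R_0\bdot R_1\bdot\ldots\bdot R_\ell$ in which $R_1,\ldots,R_\ell$ are blocks and $\kappa(R_j)\leq C_1$ for all $j\in[0,\ell]$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Let $g\in G_0$, and let $W\in\Fc(X)$ be a shortest sequence with sum $-\hat g$. Then $W$ is zero-sum free, and reducing modulo $F$ shows that $g^{[n_g]}\bdot W$ is an atom. Thus $\mm(g)\geq n_g$, which gives $\kk\leq\ww$. It also follows that $\vp_x(W)\leq\mm(x)<\infty$ for $x\in X\setminus Z$. Since $\varphi(-z)\geq 0$ for $z\in Z$, the vector $\varphi(\hat g)=\sum_{x\in X}\vp_x(W)\varphi(-x)$ is bounded below independently of $g$.

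2. If $f\in F$ has $\varphi(f)\geq 0$, then $-f$ lies, in $G\otimes\Q$, in the cone spanned by a linearly independent set $Z'\subseteq Z$. Hence $f+\la Z'\ra$ lies in the torsion subgroup of $F/\la Z'\ra$, which is finite. Sort the elements $f$ according to a choice of $Z'$ and this coset, and let $e_1$ be a common multiple of the orders of these torsion subgroups. A sum of $e_1$ elements from one part lies in $\la Z'\ra$, and its coefficients are nonpositive by linear independence.

3. We first show that the zero-sum free sequences over $mT$ have ordinary cross number less than some integer $C$. This is a standard grouping argument; see \cite{Gi} for much stronger bounds. Let $M$ be the number of elements in (T1), and let $\Pi$ be the finite set of their orders. Suppose a zero-sum free sequence has more than $(p-1)M$ terms $t$ of order $n$, where $p$ is a prime dividing $n$. Then $p$ of them have the same multiple $(n/p)t$, so their sum has order dividing $n/p$. Replacing them by their sum leaves a shorter zero-sum free sequence whose cross number is no smaller. Once no such replacement is possible, the number of terms of each order is bounded. This suffices, since $\sum 1/n$, taken over all $n$ with prime factors in $\Pi$, converges.

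If $\kappa(S)\geq C$, choose $S'\mid S$ with $C\leq\kappa(S')\leq C+1$. The order of $mg+F$ divides $n_g$, so $S'$ has a nontrivial subsequence $R$ with $m\sigma(R)\in F$. Then $R^{[m]}$ is a block. Remove $R$ from $S$ and repeat. This gives Item 3 with $C_1=m(C+1)$.
\end{proof}

\begin{lemma}\label{lem-compress}
For every $C$, there is a $C'$ with the following property. If $R_1,\ldots,R_\ell$ are blocks with $\ell\geq 1$, $\kappa(R_j)\leq C$ and $\varphi(R_1\bdot\ldots\bdot R_\ell)\geq 0$, then there is a block $R$ with $\varphi(R)\geq 0$ which is a product of at most $C'$ factors taken, with repetition, from at most $d+1$ of the $R_j$.
\end{lemma}

\begin{proof}
Let $\Omega$ consist of all tuples $(v_0,\ldots,v_d)$ of vectors $v_\nu\in\Z^h$ with $v_\nu\geq-C_0C$ such that $\sum_\nu k_\nu v_\nu\geq 0$ for some integers $k_\nu\geq 0$, not all zero. Coefficients that work for one tuple work for every larger tuple. By Dickson's Lemma, they can thus be chosen with $\sum_\nu k_\nu\leq C'$ throughout $\Omega$, for some constant $C'$. The vectors $\varphi(R_j)$ span a space of dimension at most $d$, and their average is nonnegative. By Carath\'eodory's Theorem and Lemma \ref{lem-basic}.1, some $d+1$ of them, not necessarily distinct, form a tuple in $\Omega$.
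\end{proof}

\subsection{The Upper Bound}

\begin{proposition}\label{prop-upper}
If $\rho_{d+m}(G_0)<\infty$, then $\ww$ is bounded on $\A(G_0)$.
\end{proposition}

\begin{proof}
Assume $\ww$ is unbounded. Call a family of blocks \emph{abundant} if, for every $N$, there is an atom $U$ such that $U^{[m]}$ has $N$ disjoint subsequences belonging to the family. If an abundant family is divided into finitely many subfamilies, then one of them is abundant.

Apply Dickson's Lemma to the vectors $\varphi(\hat x)$ with $x\in G_0\setminus\Gu$. It yields some $g\in G_0\setminus\Gu$ such that atoms have subsequences of arbitrarily large $\kappa$, all of whose terms $x$ satisfy $\varphi(\hat x)\geq\varphi(\hat g)$. Applying Lemma \ref{lem-basic}.3 to these subsequences and merging blocks, we find that the blocks $R$ with
$$1\leq\kappa(R)\leq C_1+1\quad\mbox{and}\quad\varphi(R)\geq\kappa(R)\varphi(\hat g)$$
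are abundant. Fix an integer $Q\geq 2$ exceeding the absolute value of every coordinate of $\varphi(\hat g)$. Among any $Q$ such blocks, the pigeonhole principle gives a nonempty subproduct $R$ and an integer $j$ with $|\kappa(R)-j|<1/Q$. Here $j\in[1,Q(C_1+1)]$, and every coordinate of the integer vector $\varphi(\sigma(R)-j\hat g)$ exceeds $-1$, so this vector is nonnegative. Consequently, for some fixed $j\geq 1$ and some fixed part $P$ from Lemma \ref{lem-basic}.2, the blocks $R$ with $\sigma(R)-j\hat g\in P$ are abundant.

Let $q=e_1jn_g$. A product of $e_1$ of these blocks can be extended, using terms from $Z_P$, to a sequence with sum $qg$. Each $z\in Z_P$ lies in $\Gu$, so a single atom supplies as many copies of $z$ as we wish. Hence, for every $N$, there is a product $A$ of at most $m+d$ atoms having $N$ disjoint nontrivial subsequences $S_1,\ldots,S_N$, each with sum $qg$.

Replace each $S_\nu$ in $A$ by $q$ marked copies of $g$, and factor the resulting zero-sum sequence into atoms. There are at least $qN/\mm(g)$ factors. Among any $q$ of them, some nonempty subproduct contains a number of marked terms divisible by $q$. This gives $\lfloor N/\mm(g)\rfloor$ disjoint nontrivial zero-sum subsequences, in each of which the marked terms can be divided into groups of $q$. Replacing these groups by distinct $S_\nu$, we obtain as many disjoint nontrivial zero-sum subsequences of $A$. Thus $\rho_{d+m}(G_0)\geq\lfloor N/\mm(g)\rfloor$ for every $N$. As $\mm(g)<\infty$, this is a contradiction.
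\end{proof}

\subsection{Rounding}
When $r\geq 1$, the orders $n_g$ may be unbounded, and a lower bound for $\ww$ requires an argument. We would like to shrink supports by Carath\'eodory's Theorem and then apply Lemma \ref{lem-sparse}. For this, we must be able to round a rational vector to a block while adding few elements to its support.

Identify $S\in\Fc(G_0)$ with the vector $x=(\vp_g(S)/n_g)_g$, and extend $\kappa$, $\ww$ and $\varphi$ linearly to all finitely supported rational vectors. For a finite set $Y\subseteq G_0$, let $\Gamma(Y)=\bigoplus_{g\in Y}n_g^{-1}\Z$, and define $\tau:\Gamma(Y)\rightarrow T$ by $\tau(x)=\sum_g(n_gx_g)g+F$. The blocks over $Y$ are the nonzero nonnegative vectors in $\ker\tau$. Given a map $c:Y\rightarrow\Z^t$, we write $c(x)=\sum_gx_gc(g)$.

The objects below depend on an index $i\geq 1$, which we suppress. Fix a free ultrafilter on the set of indices. Limits are taken along it, and assertions, including boundedness, are meant to hold for \textbf{almost all} $i$, that is, on a set from the ultrafilter. Thus a bounded integer may be treated as a constant. We write $\|\cdot\|$ for the distance to $0$ in $\R/\Z$.

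\begin{lemma}\label{lem-round}
Let $Y\subseteq G_0$ be a finite nonempty set depending on $i$. There are constants $t\in[0,r]$ and $e\geq 1$, together with a subset $E\subseteq Y$ and a map $c:Y\rightarrow\Z^t$ depending on $i$, such that the following hold.
\begin{itemize}
\item[1.] $|E|\leq 2r-t$ and $\inf_{g\in E}n_g\rightarrow\infty$.
\item[2.] $c(Y)$ lies in a fixed finite set, and $c(\ker\tau)\subseteq\Z^t$.
\item[3.] If $y\in\Gamma(Y)$ and the distance from $c(y)$ to $\Z^t$ tends to $0$, then there is some $u\in\Gamma(E)$ with $u\rightarrow 0$ and $ey+u\in\ker\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
We view the elements of $Y$ in $T$, where they generate a finite group $K$. By (T2), the $p$-ranks of $e_0K$ sum to at most $r$. Choosing a basis of $e_0K/pe_0K$ from the image of $e_0Y$, for each prime $p$, we find at most $r$ elements of $Y$ generating a subgroup that contains $e_0K$. Discard those whose order is bounded, and multiply $e_0$ by their orders. This leaves $g_1,\ldots,g_\ell\in Y$, with $\ell\leq r$, such that
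\begin{equation}\label{gens}
e_0K\leq\la g_1,\ldots,g_\ell\ra\quad\mbox{and}\quad n_{g_j}\rightarrow\infty\ \mbox{ for all $j$}.
\end{equation}

Consider characters $\chi:K\rightarrow\R/\Z$ depending on $i$, identified when they agree for almost all $i$. For $g\in Y$ depending on $i$, let $\Lambda(g)$ be the group of those $\chi$ for which $n_g\|\chi(g)\|$ is bounded. Let $\Lambda=\bigcap_{j=1}^\ell\Lambda(g_j)$. Each $\chi\in\Lambda$ has $\chi(g_j)=\xi_j/n_{g_j}+\Z$ for a unique constant $\xi\in\Z^\ell$. By \eqref{gens}, the kernel $\Lambda_0$ of the homomorphism $\chi\mapsto\xi$ is annihilated by $e_0$. Thus $\Lambda$ has torsion-free rank at most $r$.

If $\Lambda\cap\Lambda(g)$ has smaller torsion-free rank for some $g$, append $g$ to the list $g_1,\ldots,g_\ell$. Such a $g$ has $n_g\rightarrow\infty$, as otherwise $\Lambda(g)$ would contain every character, so \eqref{gens} persists. The process stops with $\Lambda$ of some rank $t$ and $\ell\leq r+(r-t)$. Then $E=\{g_1,\ldots,g_\ell\}$ satisfies Item 1.

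Let $\chi_1,\ldots,\chi_t$ represent a basis of $\Lambda/\Lambda_0$. Since the process has stopped, each $\chi_j$ has a positive multiple in $\Lambda(g)$, for every choice of $g$. In other words,
$$\min_{a\geq 1}\ \max\{a,\;n_g\|a\chi_1(g)\|,\ldots,n_g\|a\chi_t(g)\|\}$$
is bounded. Choosing $g$ to maximize this quantity for each $i$, we obtain an integer bound $M$ valid for all $g\in Y$ at once. With $a=M!$, we can thus write $a\chi_j(g)=c_j(g)/n_g+\Z$ for integers $c_j(g)$ with $|c_j(g)|\leq aM$. Set $c=(c_1,\ldots,c_t)$. Then
\begin{equation}\label{char}
a\chi_j(\tau(y))=c_j(y)+\Z\quad\mbox{for all $y\in\Gamma(Y)$},
\end{equation}
which gives Item 2.

Let $e=ae_0$, and let $y$ be as in Item 3. Since $e_0\Lambda_0=0$, \eqref{char} shows that $\chi(e\tau(y))\rightarrow 0$ for every $\chi\in\Lambda$. By \eqref{gens}, the set
$$\Omega=\Big\{u\in\bigoplus_{j=1}^\ell n_{g_j}^{-1}\Z/\Z:\;\sum_{j=1}^\ell(n_{g_j}u_j)g_j=-e\tau(y)\mbox{ in $T$}\Big\}$$
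is a coset of a finite subgroup $\Omega_0$ of $(\R/\Z)^\ell$. We must show that its distance to $0$ tends to $0$.

For a constant $\xi\in\Z^\ell$, let $\mu(\xi)$ be the average of $\exp(2\pi\sqrt{-1}\,\xi\cdot u)$ over $u\in\Omega$. It vanishes unless $\xi$ annihilates $\Omega_0$. If $\xi$ does annihilate $\Omega_0$, then $g_j\mapsto\xi_j/n_{g_j}$ defines a character of $\la g_1,\ldots,g_\ell\ra$. It extends to a character $\chi\in\Lambda$, and $\xi\cdot u=-\chi(e\tau(y))$ on $\Omega$, whence $\mu(\xi)\rightarrow 1$. So every $\mu(\xi)$ has a nonnegative limit. For $0<\epsilon<1/2$, the function
$$u\mapsto\prod_{j=1}^\ell\max\{0,\,1-\|u_j\|/\epsilon\}$$
has nonnegative, summable Fourier coefficients and integral $\epsilon^\ell$. Its average over $\Omega$ therefore has limit at least $\epsilon^\ell$. Hence $\Omega$ contains a point with $\|u_j\|<\epsilon$ for all $j$. As $\epsilon$ was arbitrary, Item 3 follows.
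\end{proof}

\subsection{The Lower Bound}

\begin{proposition}\label{prop-lower}
If $\rho_{3(d+r)+2}(G_0)<\infty$, then $\inf\{\ww(U):\;U\in\A(G_0)\}>0$.
\end{proposition}

\begin{proof}
Assume there are atoms $U$, depending on $i$, with $\ww(U)\rightarrow 0$. By Lemma \ref{lem-basic}.3, $U^{[m]}$ is a product of blocks with $\kappa\leq C_1$; the factor $R_0$ is trivial or a block because $\sigma(U)=0$. Lemma \ref{lem-compress} then gives a constant $C$ and blocks $x$ with
$$\kappa(x)\leq C,\quad\ww(x)\rightarrow 0\quad\mbox{and}\quad\varphi(x)\geq 0.$$
Let $t$, $e$, $E$ and $c$ be given by Lemma \ref{lem-round} for $Y=\supp(x)$. Partition $Y$ into \emph{classes} according to the value of $c(g)$ and whether $g\in\Gu$. The classes are indexed by a fixed finite set. In each nonempty class, choose an element with $n_g$ maximal, its \emph{leader}. Call the class \emph{deep} if the order of its leader tends to infinity.

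\subsection*{Step 1: Separating small and large orders}
For $N\geq 1$, let $x^{\leq N}$ be the restriction of $x$ to the coordinates with $n_g\leq N$. We claim there are a constant $N$ and a rational vector $x'\geq 0$ on $Y$ such that
\begin{itemize}
\item[(i)] $x^{\leq N}+x'$ has the same values of $c$, $\kappa$ and $\ww$ as $x$;
\item[(ii)] $\varphi(x^{\leq N}+x')\geq-1/(2e)$; and
\item[(iii)] $\inf_{g\in\supp(x')}n_g\rightarrow\infty$, and $\supp(x')$ meets precisely the deep classes.
\end{itemize}
By Lemma \ref{lem-basic}.1, the linear forms $\psi_j=\varphi_j+C_0\kappa$ have nonnegative coefficients. Let $\beta_j(N)=\lim_i\psi_j(x^{\leq N})$ and $\beta_j=\sup_N\beta_j(N)$, allowing the value $\infty$. Let $J=\{j:\;\beta_j<\infty\}$ and $\epsilon=1/(4e)$. Fix $N$ so large that it bounds the orders in all classes that are not deep, and
$$\beta_j(N)>\beta_j-\epsilon\ \mbox{ for $j\in J$},\qquad\beta_j(N)>C_0C\ \mbox{ for $j\notin J$}.$$
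Let $N'$ be the largest integer in $[N,i]$ with $\psi_j(x^{\leq N'})<\beta_j+\epsilon$ for all $j\in J$. Every constant satisfies this inequality for almost all $i$, so $N'\rightarrow\infty$. Obtain $x'$ from $x-x^{\leq N}$ by moving the value of each coordinate $g$ with $N<n_g\leq N'$ to the leader of its class. Then (i) and (iii) hold. For $j\in J$, we have
$$\psi_j(x^{\leq N}+x')\geq\psi_j(x)-\psi_j(x^{\leq N'})+\psi_j(x^{\leq N})\geq\psi_j(x)-2\epsilon,$$
while $\psi_j(x^{\leq N}+x')\geq\psi_j(x^{\leq N})\geq C_0C$ for $j\notin J$. Subtracting $C_0\kappa(x)$ gives (ii).

\subsection*{Step 2: Shrinking the support}
The linear map $(\varphi,c,\kappa,\ww)$ has rank at most $d+t+2$. By Carath\'eodory's Theorem, there is a rational vector $x''\geq 0$ with the same image as $x'$, supported on at most $d+t+2$ elements of $\supp(x')$.

We also need room for the correction $u$ of Lemma \ref{lem-round}. The vector $b=c(x')=c(x)-c(x^{\leq N})$ is bounded and lies in $(N!)^{-1}\Z^t$, so it is constant. By (iii), it is a strictly positive combination of the values of $c$ on all the deep classes. The elements of $E$ lie in deep classes, and $\sum_{g\in E}c(g)$ is constant. Thus $b-\theta\sum_{g\in E}c(g)$ still lies in the cone spanned by these values, for some rational constant $\theta>0$. It is a nonnegative combination of at most $t$ of them, with constant coefficients. We obtain a bounded rational vector $y^*\geq 0$, supported on $E$ and at most $t$ leaders of deep classes, with
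$$c(y^*)=b\quad\mbox{and}\quad y^*_g\geq\theta\ \mbox{ for all $g\in E$}.$$
The set $Y'=\supp(x'')\cup\supp(y^*)$ has at most $(d+t+2)+(2r-t)+t\leq d+3r+2$ elements, and their orders tend to infinity.

\subsection*{Step 3: Rounding to a block}
Let $\delta$ be a rational constant with $0<\delta<1$. Implied constants below are independent of both $i$ and $\delta$. Obtain $y\in\Gamma(Y)$ from $x^{\leq N}+(1-\delta)x''+\delta y^*$ by rounding each coordinate $g\in Y'$ up to a multiple of $1/n_g$. The rounding errors tend to $0$, so $c(y)-c(x)\rightarrow 0$, and $c(x)\in\Z^t$. Lemma \ref{lem-round}.3 gives $z=ey+u\in\ker\tau$ with $u\in\Gamma(E)$ and $u\rightarrow 0$. Since $y^*\geq\theta$ on $E$, we may write
$$z=e\big(x^{\leq N}+(1-\delta)x''\big)+v,\quad\mbox{where $v\geq 0$, $\supp(v)\subseteq Y'$ and $\kappa(v)=O(\delta)$}.$$
In particular, $z\geq 0$ and $\kappa(z)\geq e(1-\delta)\kappa(x)>0$, so $z$ is a block. Also $\ww(z)=O(\delta)$. By (ii) and Lemma \ref{lem-basic}.1,
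$$\varphi(z)=e(1-\delta)\varphi(x^{\leq N}+x'')+e\delta\varphi(x^{\leq N})+\varphi(v)\geq-\tfrac12-O(\delta).$$
As $\varphi(z)\in\Z^h$, it follows that $\varphi(z)\geq 0$ once $\delta$ is small.

\subsection*{Step 4: Completing to a zero-sum}
Since $\ww(x)\rightarrow 0$, the vector $x^{\leq N}$ is supported on $\Gu$. Write $N!z=N!ex^{\leq N}+z'$. The first summand has integer coordinates, so it is a product of blocks $g^{[n_g]}$ with $g\in\Gu$, each having $\kappa=1$ and $\ww=0$. The second is zero or a block, with $\supp(z')\subseteq Y'$, $\kappa(z')=O(1)$ and $\ww(z')=O(\delta)$. Applying Lemma \ref{lem-compress} to these blocks gives a block $R$ with
$$\varphi(R)\geq 0,\quad\ww(R)=O(\delta)\quad\mbox{and}\quad|\supp(R)|\leq(d+3r+2)+d.$$
By Lemma \ref{lem-basic}.2, $R^{[e_1]}$ extends to a zero-sum sequence $B$ using at most $d$ further elements, all from $\Gu$. Thus $B$ is nontrivial, $|\supp(B)|\leq 3(d+r)+2$, and $\kk(B)\leq\ww(B)=O(\delta)$. For small $\delta$, this contradicts Lemma \ref{lem-sparse}.
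\end{proof}

\subsection{The Characterization}

\begin{mtheorem}\label{thm-main}
Let $H$ be a Transfer Krull Monoid over a subset $G_0$ of an abelian group $G$. Suppose $mG$ is minimax of type $(d,r)$, where $m\geq 1$, and let $s$ be given by \eqref{def-s}. Then the following are equivalent.
\begin{itemize}
\item[1.] $\rho(H)<\infty$.
\item[2.] $\rho_k(H)<\infty$ for all $k\geq 1$.
\item[3.] $\rho_s(H)<\infty$.
\item[4.] $\kk^-(G_0)>0$ and $\kk^+(G_0)<\infty$.
\end{itemize}
If $r=0$, they are also equivalent to
\begin{itemize}
\item[5.] $\A(\Gu)=\emptyset$ and $G_0\setminus\Gu$ is a Lambert subset.
\end{itemize}
\end{mtheorem}

\begin{proof}
We may assume $H=\B(G_0)$. The implications $1.\Rightarrow 2.\Rightarrow 3.$ are trivial, $1.\Leftrightarrow 4.$ is Theorem \ref{thm-cross}, and $5.\Rightarrow 1.$ follows from \eqref{semilength}. Assume Item 3. Then $\ww$ is bounded on $\A(G_0)$ by Proposition \ref{prop-upper}. If $r\geq 1$, Item 1 follows from Proposition \ref{prop-lower} and \eqref{semilength}. If $r=0$, then the $n_g$ are bounded by (T2), so $G_0\setminus\Gu$ is a Lambert subset. Since $s\geq d+1$, Lemma \ref{lem-circuits} gives $\A(\Gu)=\emptyset$, and Item 5 holds.
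\end{proof}

\section{The Range of the Characterizations}\label{sec-range}

\subsection{Lifting from Torsion Groups}
Let $G$ now be any abelian group. Let $F\leq G$ be a free subgroup, with basis $(e_\iota)_{\iota\in I}$, such that $T=G/F$ is torsion. Each element of $G$ has coordinates with respect to this basis of $G\otimes\Q$, and each element of $T$ has a preimage with nonnegative coordinates. The following device is familiar for $\Z\rightarrow\Z/n\Z$; cf.\ \cite{GGSS}.

\begin{lemma}\label{lem-lift}
Let $T_0\subseteq T\setminus\{0\}$. Let $G_0$ consist of all the $-e_\iota$ together with one preimage, with nonnegative coordinates, of each element of $T_0$. Then deleting the terms $-e_\iota$ and reducing modulo $F$ is an isomorphism $\B(G_0)\rightarrow\B(T_0)$.
\end{lemma}

\begin{proof}
A zero-sum sequence over $T_0$ lifts to a sequence whose sum lies in $F$ and has nonnegative coordinates. This lift has exactly one completion to a zero-sum sequence by terms $-e_\iota$.
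\end{proof}

\subsection{Sets with Infinite Elasticity}
The first construction uses groups of large rank.

\begin{lemma}\label{lem-large-rank}
For every prime $p$, the group $\bigoplus_{j\geq 3}C_{p^j}^{j-1}$ has a subset $T_0$ with $\rho_k(T_0)<\infty$ for all $k$ and $\rho(T_0)=\infty$.
\end{lemma}

\begin{proof}
For $j\geq 3$ and $n\geq 2$, let $T_{j,n}\subseteq C_n^{j-1}$ consist of a basis and the negative of its sum. A sequence over $T_{j,n}$ is zero-sum exactly when its $j$ multiplicities are congruent modulo $n$. Hence the atoms are $V=\prod^\bullet_{t\in T_{j,n}}t$ and the $t^{[n]}$, and any two factorizations of an element differ by repeated use of the relation $V^{[n]}=\prod^\bullet_{t\in T_{j,n}}t^{[n]}$. In particular, a product of fewer than $\min\{j,n\}$ atoms factors uniquely.

Let $T_0=\bigcup_{j\geq 3}T_{j,p^j}$, so that $\B(T_0)$ is the coproduct of the monoids $\B(T_{j,p^j})$. In a product of $k$ atoms, only the components with $j\leq k$ can be refactored, and their atoms have at most $p^k$ terms. Thus $\rho_k(T_0)\leq kp^k$, while $\rho(T_0)\geq p^j/j$ for all $j\geq 3$.
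\end{proof}

For $m\geq 2$, the same argument shows that $\bigcup_{j>m}T_{j,m}$, which lies in a group of exponent $m$, has $\rho_{m-1}$ finite and $\rho_m$ infinite. So the dependence on $m$ in \eqref{def-s} is necessary, and $s$ is optimal when $d=r=0$.

The second construction needs only $p$-rank two, but infinitely many primes.

\begin{theorem}\label{thm-tree}
For every infinite set of primes $\Pi$, the group $\bigoplus_{p\in\Pi}C_p^2$ has a subset $T_0$ with $\rho_k(T_0)\leq 5k^3$ for all $k\geq 1$ and $\rho(T_0)=\infty$.
\end{theorem}

\begin{proof}
Let $\mathcal V$ be the vertex set of the infinite rooted binary tree, with the root at depth $0$. Write $v^-$ for the parent of $v$, the parent of the root being a formal symbol $*$. Let $\gamma_v=2$ if $v$ has even depth, and $\gamma_v=1$ otherwise. Set $q_*=1$, and choose pairwise coprime integers $q_v>1$, each a product of distinct odd primes from $\Pi$, with
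\begin{equation}\label{congruence}
q_v\equiv 1\pmod{2q_{v^-}}.
\end{equation}
This can be done one vertex at a time, since infinitely many unused primes of $\Pi$ lie in a common unit class modulo $2q_{v^-}$.

Let $L=\bigoplus_{v\in\mathcal V}(q_vq_{v^-})^{-1}\Z$. Let $A\leq L$ consist of all vectors $x$ of the form
\begin{equation}\label{rep}
x_v=a_v+f_{v^-}-\gamma_vf_v,
\end{equation}
where $a_v\in\Z$ and $f_v\in q_v^{-1}\Z$ vanish for all but finitely many $v$, and $f_*=0$. By the Chinese Remainder Theorem, $L/\Z^{(\mathcal V)}=\bigoplus_v(q_v^{-1}\Z/\Z)^3$, where the three coordinates of the $v$-th summand belong to $v$ and its two children. The image of $A$ is generated by the elements $q_v^{-1}(-\gamma_v,1,1)$ of these summands. Hence $x$ determines each $f_v$ modulo $1$, and $L/A\cong\bigoplus_vC_{q_v}^2$ embeds in the given group. Let $T_0$ be the image in $L/A$ of the standard basis of $L$. Its elements are distinct, having the distinct orders $q_vq_{v^-}$. Thus $\B(T_0)$ is isomorphic to the additive monoid $M=\{x\in A:\;x\geq 0\}$. Call a nonzero $x\in M$ \emph{basic} if it has a representation \eqref{rep} in which $a$ is a standard unit vector.

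\subsection*{Claim A} Every atom of $M$ is basic.

It suffices to find a basic $x'\leq x$ for each nonzero $x\in M$. Choose the representation of $x$ with $0\leq f_v<1$ for all $v$. Then $x_v\geq 0$ forces $a_v\geq 0$. If $a=0$, then $\gamma_vf_v\leq f_{v^-}$ for all $v$, so $f=0$ and $x=0$. We may thus choose $u$ with $a_u\geq 1$ and $a_v=0$ for every proper descendant $v$ of $u$. We define $x'$ by \eqref{rep}, using the unit vector at $u$ and a vector $f'$ supported on $u$ and its descendants.

If $\gamma_uf_u<1$, take $f'=f$ on these vertices. Then $0<x'_u\leq x_u$, we have $x'_v=x_v$ for the proper descendants of $u$, and $x'$ vanishes elsewhere.

Otherwise, $\gamma_u=2$ and $f_u>1/2$. Put $f'_u=(q_u-1)/(2q_u)<f_u$, so that $x'_u=1/q_u$. By \eqref{congruence},
\begin{equation}\label{parity}
q_vf_{v^-}=(q_v-1)f_{v^-}+f_{v^-}\quad\mbox{with $(q_v-1)f_{v^-}$ an even integer},
\end{equation}
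for every $v$. If $a_u=1$, then $q_ux_u$ is therefore an odd integer plus $f_{u^-}$. Being nonnegative, it is at least $1$. If $a_u\geq 2$, then $x_u\geq 2-2f_u\geq 2/q_u$. In either case, $x'_u\leq x_u$.

Let $\lambda_v=(q_v-1)/(\gamma_vq_v)$. By \eqref{congruence}, multiplication by $\lambda_v$ maps $q_{v^-}^{-1}\Z$ into $q_v^{-1}\Z$. For a proper descendant $v$ of $u$, the integer $\gamma_vq_vf_v$ is at most $q_vf_{v^-}$, so \eqref{parity} gives $f_v\leq\lambda_vf_{v^-}$. Define $f'_v=\min\{f_v,\,\lambda_vf'_{v^-}\}$ recursively. By induction,
$$0\leq f'_v\leq\lambda_vf'_{v^-}\quad\mbox{and}\quad 0\leq f_v-f'_v\leq\lambda_v(f_{v^-}-f'_{v^-}).$$
As $\gamma_v\lambda_v<1$, it follows that $0\leq x'_v\leq x_v$, proving Claim A.

\subsection*{Claim B} If a sum of $k$ basic elements equals a sum of $\ell$ basic elements, then $\ell\leq 5k^3$.

Adding representations, we obtain two representations $(a,f)$ and $(\tilde a,\tilde f)$ of one vector, with $a,\tilde a\geq 0$, $\sum_va_v=k$ and $\sum_v\tilde a_v=\ell$. The differences $N_v=f_v-\tilde f_v$ are integers, and
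\begin{equation}\label{firing}
0\leq\tilde a_v=a_v+N_{v^-}-\gamma_vN_v.
\end{equation}
A descending path with $j+1$ vertices has at least $j/2$ vertices of even depth. Induction on the depth thus gives
$$N_v\leq t_v:=\sum_ua_u2^{-j(u,v)/2},$$
where $u$ runs over $v$ and its ancestors, and $j(u,v)$ is their distance. Since $N_v$ is an integer, we also have $N_v\leq t_v^3$. Summing \eqref{firing} over $v$ and applying the triangle inequality in $\ell^3(\mathcal V)$, we find
$$\ell=k+\sum_v(2-\gamma_v)N_v\leq k+\sum_vt_v^3\leq k+k^3\sum_{j\geq 0}2^j2^{-3j/2}\leq 5k^3.$$
This proves Claim B, and with Claim A it gives $\rho_k(T_0)\leq 5k^3$.

\medskip

It remains to show that $\rho(T_0)=\infty$. Let $o$ be the root, and let $n$ be odd. Take $a$ to be the unit vector at $o$. Let $f_o=1/q_o$, let $f_v=\lambda_vf_{v^-}$ at the depths $1,\ldots,n$, and let $f_v=0$ beyond. This defines a basic element $x$, which by Claims A and B is a sum of at most $5$ atoms. By \eqref{congruence}, $q_v\geq 2^{j+1}$ at depth $j$, so the product of the factors $1-1/q_v$ along a path descending from a child of $o$ is at least $1/2$. Considering only the vertices at depth $n$, we obtain
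$$\sum_vx_v=1+\sum_v(2-\gamma_v)f_v\geq 2^n\cdot\frac{2^{-n/2}}{2q_o}.$$
The standard unit vectors lie in $M$. Thus, if $Q$ is a common denominator of the $x_v$, then $Qx$ is a sum of at most $5Q$ atoms and also a sum of $Q\sum_vx_v$ nonzero elements of $M$. Hence $\rho(T_0)\geq 2^{n/2}/(10q_o)$ for every odd $n$.
\end{proof}

\begin{corollary}\label{cor-Q2}
There is a subset of $\Q^2$ with $\rho_k\leq 5k^3$ for all $k$ and $\rho=\infty$. There are finite subsets of $\Z^2$ with $\rho_k\leq 5k^3$ for all $k$ and $\rho$ arbitrarily large.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem-lift} and Theorem \ref{thm-tree} with $G=\Q^2$ and $F=\Z^2$. The finite subsets of the resulting set have unbounded elasticity, and each generates a group that embeds in $\Z^2$.
\end{proof}

\subsection{The Admissible Class Groups}

\begin{mtheorem}\label{thm-range}
Let $G$ be an abelian group.
\begin{itemize}
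\item[1.] The condition $0<\kk^-(G_0)\leq\kk^+(G_0)<\infty$ is equivalent to $\rho(G_0)<\infty$ for all $G_0\subseteq G$ if and only if $G$ has finite torsion-free rank.
\item[2.] The finiteness of every $\rho_k(G_0)$ is equivalent to $\rho(G_0)<\infty$ for all $G_0\subseteq G\oplus G$ if and only if $mG$ is minimax for some $m\geq 1$.
\item[3.] The existence of a Lambert subset meeting the support of every atom is equivalent to $\rho(G_0)<\infty$ for all $G_0\subseteq G$ if and only if $mG$ is finitely generated for some $m\geq 1$.
\end{itemize}
\end{mtheorem}

\begin{proof}
The conditions on $G$ are sufficient by Theorem \ref{thm-cross} and Main Theorem \ref{thm-main}. For necessity, let $F$ and $T$ be as in Lemma \ref{lem-lift}. If $F$ has infinite rank, multiply countably many of its basis elements by $2,4,8,\ldots$, so that $T$ contains $\bigoplus_{j\geq 1}C_{2^j}$. Write $T_p$ for the $p$-primary component of $T$, and consider the condition
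\begin{itemize}
\item[($*$)] there is a prime $p$ such that $p^jT_p$ has infinite $p$-rank for every $j$.
\end{itemize}
If ($*$) holds, then $T$ contains every countable direct sum of cyclic $p$-groups, as one sees by choosing independent elements of order $p$ from the appropriate groups $p^jT_p$. If ($*$) fails, then $F$ is finitely generated, and each $T_p$ has a multiple $p^jT_p$ which is a finite direct sum of Pr\"ufer groups.

1. Suppose the torsion-free rank is infinite. Take disjoint subsets of the basis of $F$ of sizes $1,2,3,\ldots$, and adjoin to each the negative of its sum. For the union $G_0$ of these sets, $\B(G_0)$ is factorial and $\mm(g)=1$ for all $g$, so $\kk^+(G_0)=\infty$.

2. Suppose no $mG$ is minimax. If ($*$) holds, Lemmas \ref{lem-lift} and \ref{lem-large-rank} give a counterexample in $G$ itself. If ($*$) fails, then infinitely many $T_p$ are nonzero, since otherwise some $mT\cong mG/(mG\cap F)$ would be a finite direct sum of Pr\"ufer groups. Theorem \ref{thm-tree} then applies in $T\oplus T$, and Lemma \ref{lem-lift} lifts the example to $G\oplus G$.

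3. Suppose no $mG$ is finitely generated. Then $T$ does not have finite exponent. By the dichotomy above, it contains nonzero elements $t_1,t_2,\ldots$ of strictly increasing orders which are either independent or equal to the elements $p^{-j}+\Z$ of a Pr\"ufer subgroup. The set $T_0$ of these elements has elasticity $1$. This is clear in the first case. In the second, the terms of any atom add up to exactly $1$ in $\Q$, because their partial sums, with the terms taken in decreasing order, cannot jump over $1$.

Choose preimages $g_j$ of the $t_j$ with nonnegative coordinates. Enumerate the countable set $I'\subseteq I$ of coordinates that they involve, and add to $g_j$ the basis elements belonging to the first $j$ indices of $I'$ (or to all of them, if there are fewer). The set $G_0$ of Lemma \ref{lem-lift} has elasticity $1$. The atom $U_j$ corresponding to $t_j^{[\ord(t_j)]}$ contains $g_j$, and each $-e_\iota$ with $\iota$ among those indices, at least $\ord(t_j)$ times. A Lambert subset thus contains only finitely many $g_j$ and no $-e_\iota$ with $\iota\in I'$. It therefore misses $\supp(U_j)$ for large $j$.
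\end{proof}

The natural analogue of condition (d), namely $\A(\Gu)=\emptyset$, characterizes finite elasticity over no group that is not finitely generated. Indeed, $T$ is then infinite and has atoms $U$ of unbounded length. Multiplying $U$ by the sequence of its negatives shows that $T_0=T\setminus\{0\}$ has $\rho_2(T_0)=\infty$. Yet the set $G_0$ from Lemma \ref{lem-lift} has $\Gu\subseteq\{-e_\iota:\;\iota\in I\}$.

\subsection*{Summary}
Let $H$ be a Transfer Krull Monoid over a subset $G_0$ of an abelian group $G$. Then $\rho(H)<\infty$ is characterized as follows.
\begin{itemize}
\item[1.] By the generalized cross numbers of the atoms, when $G$ has finite torsion-free rank. (Theorem \ref{thm-cross})
\item[2.] By the finiteness of one explicit $\rho_s(H)$, when some $mG$ is minimax. (Main Theorem \ref{thm-main})
\item[3.] By a Lambert subset meeting every atom, when some $mG$ is finitely generated. (Main Theorem \ref{thm-main})
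\end{itemize}
By Main Theorem \ref{thm-range}, the hypotheses in Items 1 and 3 are necessary, and the class in Item 2 is the largest possible one that is closed under finite direct sums.

Two questions remain. First, we have not determined the least admissible $s$, apart from the case $d=r=0$. Second, the proof of Main Theorem \ref{thm-range}.2 gives a counterexample in $G$ itself whenever ($*$) holds or infinitely many $T_p$ have $p$-rank at least two. So $G\oplus G$ can be replaced by $G$, except possibly when infinitely many $T_p$ are nonzero and all but finitely many of them are cyclic or Pr\"ufer groups. We do not decide this case, which includes $\Q$ and $\Q/\Z$.

\end{document}
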